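# Predictive Grammars up to Ratios

Claude

*Autonomous unpublished manuscript*

### Equivalence of LL(k) Grammars over a Fixed Alphabet in Polynomial Time

**Abstract.** In an LL(k) grammar, every choice of production is guarded by the next k input letters. Equivalence of such grammars has been known to be decidable since 1970, but the published polynomial-time algorithms concern simple grammars, which have one letter of lookahead and no ε-productions. We show that the problem is in P for every fixed k and every fixed alphabet. For grammars without ε-productions, the alphabet need not be fixed. Our algorithm runs union-find on the tops of parser stacks, and its correctness rests on dividing one language by another in a division ring.

## 1 Introduction

Grammars are routinely rewritten to suit a parser generator or a reader, and one would like to check that the language has not changed. This is undecidable for context-free grammars in general [Bar-Hillel et al. 1961]. It is decidable for deterministic pushdown automata [Sénizergues 2001], but no efficient algorithm is known for them.

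The LL(k) grammars [Lewis and Stearns 1968] are those that can be parsed top-down with k letters of lookahead. Their languages form a strict hierarchy in k [Kurki-Suonio 1969]. Rosenkrantz and Stearns [1970] proved their equivalence problem decidable, and Olshansky and Pnueli [1977] gave a direct algorithm. Neither procedure has a polynomial bound. Hirshfeld, Jerrum and Moller [1996] obtained one for simple grammars, at the bottom of the hierarchy. To our knowledge, no polynomial bound was known for any k ≥ 2, even over two letters and without ε-productions.

Guarded Kleene Algebra with Tests (GKAT) suggests an approach. Smolka et al. [2020] observed that guarding every choice in a program yields a small deterministic automaton. Once dead states are removed, the union-find algorithm of Hopcroft and Karp [1971] decides equivalence efficiently for a fixed set of tests. An LL(k) grammar is also a program with guarded choices, but it is recursive. We extend their method to this setting and decide equivalence in time
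$$n^{O(k(g+1))}.$$
Here n is the size of the grammars, and g is the greatest number of consecutive nullable nonterminals on a parser stack. The bound is polynomial for fixed k if the alphabet is fixed or there are no ε-productions. When neither condition holds, we obtain only a single-exponential bound.

Recursion creates two difficulties. First, the parser has infinitely many states, so merging states need not terminate. We merge *views* instead, which are short top segments of the stack. A view does not determine the languages of the successors of a state, but it does determine their ratios. Second, these ratios propagate equivalence only when it is anchored along shortest words, which may be exponentially long and doubly exponential in number. We show that the shortest words, suitably annotated, are generated by a small simple grammar.

**Outline.** The development has four parts.

- We interpret LL(k) grammars in a division ring of power series (§2).
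- We build a deterministic automaton and show that its ratios depend only on views (§3).
- We compare two states along all their shortest words at once (§4).
- We give the decision procedure and show that the problem is P-complete for fixed k and a fixed alphabet of at least two letters (§5).

Appendix A proves three supporting lemmas.

## 2 Overview: Predictive Grammars

This section fixes the syntax, records the determinism that lookahead provides, and introduces the algebra used later.

### 2.1 Syntax

A grammar has terminals Σ, nonterminals N, a start symbol S, and productions A → α. We write X for a symbol of either kind and α, β, γ, δ, ρ, σ for sequences of symbols. All derivations are leftmost. The language of σ is L(σ). Its *norm* ‖σ‖ is the length of a shortest word in L(σ), and Min(σ) is the set of its shortest words. A nonterminal of norm 0 is *nullable*. The *k-prefix* of a word consists of its first k letters, or the whole word if it is shorter.

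**Definition 2.1 (LL(k)).** Let k ≥ 1. A grammar is LL(k) if, whenever S ⇒\* uAγ with u ∈ Σ\* and A → α, A → β are distinct productions, no word of L(αγ) has the same k-prefix as a word of L(βγ).

**Example 2.2.** The grammar S → abS | a is LL(2) but not LL(1). It is equivalent to T → aU, U → baU | ε, since $(ab)^*a=a(ba)^*$.

A grammar is *normal* if every nonterminal is reachable and generates a nonempty word. If an input language is contained in {ε}, standard emptiness tests decide equivalence. Otherwise we normalize in polynomial time: delete unproductive and unreachable nonterminals, then erase all occurrences of nonterminals with language {ε}. Derivations of the new grammar lift to the old one, so the LL(k) property is preserved.

From now on, fix two normal LL(k) grammars with disjoint nonterminals, start symbols $S_1,S_2$, and total size n ≥ 2. Add a fresh terminal # to Σ.

**Definition 2.3 (Stack, Nullable depth).** A *stack* is a sequence σ such that $\#^{k-1}S_i\#^k\Rightarrow^* u\sigma$ for some i and some u ∈ Σ\*. The *nullable depth* g is the greatest number of consecutive nullable nonterminals in a stack.

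### 2.2 Semantics: Language Model

We use the following standard consequences of the LL(k) condition, proved in the appendix.

**Lemma 2.4 (Determinacy).**

1. Suffixes of stacks are stacks. If Aγ is a stack and A → α, then αγ is a stack. The stacks of norm below k are the words $\#^j$ with j < k.
2. If Aγ is a stack, the first production in a derivation of w from Aγ is determined by the k-prefix of w.
3. If σ is a factor of a stack, each word has at most one derivation from σ.
4. There is no derivation $A\Rightarrow^+A\delta$.

In a derivation of a shortest word, each symbol X yields exactly ‖X‖ letters. Hence no nonterminal repeats on a branch of its derivation tree, since a repetition would contradict (4).

**Lemma 2.5.** We have $g\le\min(|N|,|\Sigma|^k)$. Without ε-productions, g = 0.

*Proof.* The last claim is immediate. If A occurred twice in a run of nullable nonterminals, a nonempty word of L(A) would have two derivations from that run. So g ≤ |N|.

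Now let Aγ be a stack with A nullable. Every word of L(γ) is in L(Aγ). Choose a nonempty u ∈ L(A) and any v ∈ L(γ). Suppose that uv had the same k-prefix as some v′ ∈ L(γ). By Lemma 2.4(2), the derivations of uv and v′ from Aγ would agree until a terminal first leads. But that terminal comes from A in one derivation and from γ in the other. So each nullable nonterminal strictly enlarges the set of k-prefixes, which is a subset of $\Sigma^k$. ∎

### 2.3 Series Model

To divide languages, we use two classical facts.

**Theorem 2.6 ([Malcev 1948; Neumann 1949a,b]).** Every free group has a total order invariant under left and right multiplication. For any group with such an order, the formal series with rational coefficients and well-ordered support form a division ring.

The *degree* of an element of the free group on Σ is its exponent sum. Order the group by degree, breaking ties with an invariant order. This order is again invariant. It well-orders Σ\*, because there are finitely many words of each length. The resulting division ring K therefore contains all power series over Σ\*.

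Let ord F be the degree of the least element in the support of F, with ord 0 = ∞. Then
$$\operatorname{ord}(FG)=\operatorname{ord}F+\operatorname{ord}G,\qquad \operatorname{ord}(F+G)\ge\min(\operatorname{ord}F,\operatorname{ord}G).$$
Put $[\![\sigma]\!]=\sum_{w\in L(\sigma)}w$. By Lemma 2.4(3), $[\![\sigma\sigma']\!]=[\![\sigma]\!][\![\sigma']\!]$ whenever σσ′ is a stack. For a power series F and a word u, let $\partial_uF$ be the series whose coefficient at w is that of F at uw.

**Definition 2.7 (Relative precision).** For nonzero F, G ∈ K and m ≥ 0, write $F\approx_m G$ if ord F = ord G and ord(F − G) ≥ ord F + m.

**Lemma 2.8.** Each $\approx_m$ is an equivalence relation that respects products and inverses. If $F\approx_mG$ for all m, then F = G.

*Proof.* Transitivity follows from the inequality for sums. For products and inverses, apply ord to
$$FF'-GG'=F(F'-G')+(F-G)G',\qquad F^{-1}-G^{-1}=F^{-1}(G-F)G^{-1}.$$
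Finally, only 0 has infinite order. ∎

## 3 Automaton Model and Ratio Lemma

We now turn the parser into a deterministic automaton and isolate the part of a state that the algorithm will remember.

### 3.1 Automata and Languages

**Definition 3.1 (State).** A *state* is a pair c = (σ, z) of a stack and a *buffer* $z\in\Sigma^{k-1}$ such that
$$\ell(c)=\{w: zw\in L(\sigma)\}$$
is nonempty. We write $[\![c]\!]=\sum_{w\in\ell(c)}w$ and $\|c\|=\operatorname{ord}[\![c]\!]$.

A letter b is *enabled* at c if it begins a word of ℓ(c). In that case, write zb = az′ with a ∈ Σ. By Lemma 2.4(2), all derivations from σ of words beginning with zb agree up to the first sentential form aσ′ that starts with a terminal. We define cb = (σ′, z′) and extend this notation to words.

The initial states are $\iota_i=(\#^{k-1}S_i\#^k,\#^{k-1})$, with $\ell(\iota_i)=L(S_i)\#^k$. The *final* state is $(\#^{k-1},\#^{k-1})$, with language {ε}. By Lemma 2.4(1), every other state has a stack of norm at least k, so its language does not contain ε.

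**Lemma 3.2 (Transitions).** Let c = (σ, z).

1. If b is enabled, then ℓ(cb) = {w : bw ∈ ℓ(c)}.
2. Let x ∈ L(σ) begin with zw, and write zw = pv with |v| = k − 1. Then cw = (ρ, v), where pρ is the first sentential form beginning with p in the derivation of x.
3. The enabled letters b, the states cb, and their norms are computable in time polynomial in n, k and |σ|. A transition lengthens the stack by at most n.

### 3.2 Views

**Definition 3.3 (View).** The *window* win(σ) is the shortest prefix of σ of norm at least k, or σ itself if there is none. The *view* of (σ, z) is (win(σ), z).

A window has at most k non-nullable symbols, each preceded by at most g nullable ones. Put $M=n^{k(g+1)}$. There are then $M^{O(1)}$ views. We call a computation *efficient* if it takes time polynomial in M and the lengths of the given stacks.

The *excess* of a letter b enabled at c is 1 + ‖cb‖ − ‖c‖. The letter is *direct* if its excess is 0. The *shape* of c is the partial function sending each enabled letter to its excess. Only the final state has empty shape. Fix an order on Σ, and call the least direct letter of a non-final state its *main letter*.

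**Lemma 3.4 (Ratio Lemma).** The shape of a state depends only on its view. Moreover, for each view V with main letter a and each enabled letter b, there is q(V, b) ∈ K such that every state c with view V satisfies
$$[\![cb]\!]=q(V,b)\,[\![ca]\!].$$

*Proof.* The final state is the only state with its view. Otherwise, let V = (W, z) and c = (Wδ, z). Every word of L(W) has length at least k = |zb|. Hence
$$\partial_b[\![c]\!]=\partial_{zb}\big([\![W]\!][\![\delta]\!]\big)=V_b\,[\![\delta]\!],\qquad\text{where } V_b=\partial_{zb}[\![W]\!].$$
So b is enabled exactly when $V_b\ne0$, and its excess is $\operatorname{ord}V_b-\min_{b'}\operatorname{ord}V_{b'}$. Take $q(V,b)=V_bV_a^{-1}$. ∎

**Example 3.5.** In Example 2.2 with k = 2, the views (S#, a) and (T#, a) both have main letter #, and b has excess 2. Their ratios for b are $[\![S]\!]\#$ and $a[\![U]\!]\#$. In general a ratio is not a language. For k = 1 and A → aB | bC with ‖B‖ < ‖C‖, the ratio for b is $[\![C]\!][\![B]\!]^{-1}$.

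## 4 Finding Conflicts

Throughout this section, fix a partition of the views in which all members of a class have the same shape. Write cl(V) for the class of a view V, and cl(c) for the class of the view of c.

### 4.1 Direct Descendants

A word is *direct from c* if it is a prefix of a shortest word of ℓ(c). Equivalently, each of its letters is direct at the state where it is read.

**Definition 4.1 (Conflict).** A *direct descendant* of (c, d) is a pair (cw, dw) with w direct from both c and d. Its *depth* is |w|, which may be 0. A *conflict* of (c, d) is a direct descendant whose states have different classes.

To search for conflicts, we annotate shortest words with classes. The obvious annotation does not respect concatenation, because the stack lags k − 1 letters behind the input. We compensate by looking k − 1 letters ahead. The *preview* of c is
$$\operatorname{pre}(c)=\{(v,\operatorname{cl}(cv)) : v\text{ direct from }c,\ |v|=k-1\}.$$
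The language Ann(c) consists of the words
$$(b_1,\operatorname{pre}(cb_1))\,(b_2,\operatorname{pre}(cb_1b_2))\cdots(b_h,\operatorname{pre}(cb_1\cdots b_h)),$$
where $b_1\cdots b_h$ ranges over the shortest words of ℓ(c).

A state (σ, z) is *lean* if z is a prefix of a word in Min(σ). The shortest words of its language are then the w with zw ∈ Min(σ).

**Lemma 4.2.** If w is direct from c and |w| = k − 1, then cw is lean.

*Proof.* Let $c=(\sigma_0,z)$ and extend w to a shortest word x of ℓ(c). By Lemma 3.2(2), cw = (σ, w) with $\sigma_0\Rightarrow^*z\sigma$ and x ∈ L(σ). Since L(σ) ⊆ ℓ(c), we have x ∈ Min(σ). ∎

### 4.2 Lean States to Simple Grammars

A grammar is *simple* if every production has the form $A\to bB_1\cdots B_j$, with at most one production for each nonterminal A and terminal b. It is *uniform* if each nonterminal generates a nonempty set of words of a single length.

**Theorem 4.3.** For a lean state e, a uniform simple grammar and a sequence of its nonterminals generating Ann(e) can be constructed efficiently.

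*Proof.* Let σ be a factor of a stack, and let p be a nonempty prefix of a word in Min(σ). Define Rem(σ, p) as the set of ρ such that pρ is the first sentential form beginning with p in the derivation of some word of Min(σ). Write p∖X for p without its first ‖X‖ letters. Since every symbol yields exactly its norm in these derivations,
$$\operatorname{Rem}(X\delta,p)=\begin{cases}\operatorname{Rem}(X,p)\,\delta&\text{if }|p|\le\|X\|,\\ \operatorname{Rem}(\delta,p\backslash X)&\text{otherwise.}\end{cases}\tag{1}$$
If |p| ≥ k, all words of L(A) beginning with p use the same production A → α, by Lemma 2.4(2). For that production,
$$\operatorname{Rem}(A,p)=\operatorname{Rem}(\alpha,p).\tag{2}$$

*Previews from remainders.* For a set R of sequences, put
$$\operatorname{lab}(R)=\{(v,\operatorname{cl}(\operatorname{win}(\rho),v)):\rho\in R,\ v\in\Sigma^{k-1}\text{ a prefix of a word in }\operatorname{Min}(\rho)\}.$$
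This set depends only on the windows of the members of R. Let $e=(\sigma_e,z)$, let w be nonempty and direct from e, and put p = zw. We claim that
$$\operatorname{pre}(ew)=\operatorname{lab}(\operatorname{Rem}(\sigma_e,p)).\tag{3}$$

Suppose that $v\in\Sigma^{k-1}$ is direct from ew. Then pv begins a word $px\in\operatorname{Min}(\sigma_e)$. By Lemma 3.2(2), ewv = (ρ, v) with $\rho\in\operatorname{Rem}(\sigma_e,p)$ and x ∈ Min(ρ).

Conversely, let $\rho\in\operatorname{Rem}(\sigma_e,p)$ and let x ∈ Min(ρ) begin with v. Then $\|\rho\|=\|\sigma_e\|-|p|$, so $px\in\operatorname{Min}(\sigma_e)$. In its unique derivation, pρ is the first form beginning with p. Hence v is direct from ew and ewv = (ρ, v). This proves (3).

*Equations for annotated words.* Let σγ be a stack, let W = win(γ), and let u be a prefix of a word in Min(σ). Define T(σ, u, W) as the set of words
$$\prod_{i=|u|+1}^{|x|}\big(x_i,\ \operatorname{lab}(\operatorname{Rem}(\sigma,x_1\cdots x_i)\,W)\big),$$
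where x ranges over the words of Min(σ) beginning with u. By (3), $\operatorname{Ann}(e)=T(\sigma_e,z,\varepsilon)$.

We have Min(Xδ) = Min(X) Min(δ) and win(ρδ) = win(ρ win(δ)). Put W′ = win(δW). Then (1) and (2) give T(ε, ε, W) = {ε} and
$$T(X\delta,u,W)=\begin{cases}T(\delta,u\backslash X,W)&\text{if }|u|\ge\|X\|,\\ T(X,u,W')\,T(\delta,\varepsilon,W)&\text{if }|u|<\min(k,\|X\|),\\ T(\alpha,u,W')\,T(\delta,\varepsilon,W)&\text{if }k\le|u|<\|X\|.\end{cases}\tag{4}$$
In the last case, X is a nonterminal and X → α is the production selected by u.

Call T(X, u, W) *basic* if |u| < min(k, ‖X‖). Repeated use of (4) writes any T(σ, u, W) as a product of basic languages. The third case is used only along one branch of the derivation tree of a shortest word, hence at most once per nonterminal. So the rewriting takes polynomially many steps and yields at most |σ| + n factors. Finally, a basic language satisfies
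$$T(X,u,W)=\bigcup_b\ \big(b,\operatorname{lab}(\operatorname{Rem}(X,ub)\,W)\big)\ T(X,ub,W),\tag{5}$$
where b ranges over the letters such that ub begins a word of Min(X).

*The grammar.* Take a nonterminal for each basic triple (X, u, W) reachable from $T(\sigma_e,z,\varepsilon)$. Its productions are the summands of (5), with the last factor rewritten by (4). They begin with different letters, so the grammar is simple. By induction on ‖X‖ − |u|, the nonterminal generates T(X, u, W). That language is nonempty and all its words have length ‖X‖ − |u|, so the grammar is uniform.

There are $M^{O(1)}$ basic triples. To compute the label in (5), list the words $v\in\Sigma^{k-1}$ for which ubv begins a word of Min(XW). For each, run |ub| ≤ k parser transitions from XW on the input ubv. This gives the relevant remainders, because W contains enough of the stack to answer every lookahead test. The construction is therefore efficient. ∎

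### 4.3 Locating a Conflict

A *straight-line program* (SLP) is an acyclic grammar with one production per nonterminal. It represents a single word. The length of that word, any given letter, and an SLP for any given prefix are computable in polynomial time. We rely on two published algorithms.

**Theorem 4.4.** The following problems are decidable in polynomial time.

1. Given a simple grammar and sequences α, β of nonterminals, is L(α) = L(β)? [Hirshfeld et al. 1996]
2. Do two given SLPs represent the same word? [Plandowski 1994]

A *split point* of two languages is a word that is a prefix of words in both, and after which their sets of possible next letters differ. The appendix derives the following lemma from Theorem 4.4.

**Lemma 4.5 (Split points).** Given a uniform simple grammar and sequences α, β of nonterminals with L(α) ≠ L(β), an SLP for a split point can be computed in polynomial time.

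**Proposition 4.6.** Given states c and d, one can efficiently find a conflict of (c, d) or determine that there is none. The stacks returned are at most 2kn symbols longer than those of c and d.

*Proof.* First inspect all direct descendants of depth at most 2k − 2. Suppose that none is a conflict. Each direct descendant (e, e′) of depth k − 1 consists of lean states, by Lemma 4.2. For each of them, test whether Ann(e) = Ann(e′), using Theorems 4.3 and 4.4.

Suppose that all tests succeed. A direct descendant of depth at least 2k − 1 has the form (ewv, e′wv), with (e, e′) as above, |w| ≥ 1 and |v| = k − 1. Equality of the annotated languages gives pre(ew) = pre(e′w), so cl(ewv) = cl(e′wv). Hence there is no conflict.

Suppose instead that Ann(e) ≠ Ann(e′). Compute a split point and erase its annotations. This gives an SLP for a word w that is direct from both e and e′. We claim that (ew, e′w) has a conflict of depth at most k. If not, then since classes respect shapes, ew and e′w have the same direct words of length at most k, and these words lead to equal classes. But the letters that can follow the split point in Ann(e) are the pairs (b, pre(ewb)) with b direct, and likewise for e′. The two sets would then coincide, a contradiction.

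It remains to compute ew and e′w from the SLP. Let e = (σ, z), assume w ≠ ε, and write zw = pv with |v| = k − 1. Starting from σ and a counter t = 0, repeatedly examine the top symbol X.

- If t + ‖X‖ < |p|, pop X and add ‖X‖ to t.
- Otherwise, if X is a nonterminal, expand it by the production selected by letters t + 1, …, t + k of zw. These letters exist because t < |p|.
- Otherwise, X is the terminal at position |p|. Pop it and stop.

Since zw begins a word of Min(σ), each symbol yields exactly its norm. By Lemma 3.2(2), the resulting stack with buffer v is ew. Only ancestors of one leaf are expanded, so there are at most |N| expansions and the stack grows by at most n. The at most 2k − 1 other transitions each add at most n symbols. ∎

## 5 Decision Procedure

Algorithm 1 combines the preceding constructions. As in the algorithm of Hopcroft and Karp, new pairs are queued only when two classes merge.

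**Algorithm 1.** Union-find on views.

```
Input:  normal LL(k) grammars with initial states ι1, ι2
Output: true if they are equivalent, false otherwise

todo   ← queue containing (ι1, ι2)
forest ← partition of the views into singletons
while todo is not empty:
    (c, d) ← todo.pop()
    while (c, d) has a conflict (c', d'):           // Proposition 4.6
        if c' and d' have different shapes: return false
        forest.union(view of c', view of d')
        for each letter b enabled at c':
            todo.push(c'b, d'b)
return true
```

Only views of equal shape are merged, so the assumption of §4 always holds. Every union reduces the number of classes, so the algorithm terminates.

**Theorem 5.1 (Correctness).** Algorithm 1 returns true if and only if $L(S_1)=L(S_2)$.

*Proof.* Every pair examined has the form $(\iota_1u,\iota_2u)$. If $L(S_1)=L(S_2)$, its states have equal languages by Lemma 3.2(1), and hence equal shapes. So the algorithm does not return false.

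Conversely, suppose that it returns true. Let $\mathcal D$ be the set of direct descendants of all pairs that were ever queued. Merging classes cannot create a conflict. So the states of each pair in $\mathcal D$ have the same class in the final partition, and hence the same shape. In particular, if $(c,d)\in\mathcal D$ and b is direct at c, then $(cb,db)\in\mathcal D$. We show by induction on m that
$$[\![c]\!]\approx_m[\![d]\!]\quad\text{for all }(c,d)\in\mathcal D.\tag{6}$$

For m = 0, following main letters takes c and d to the final state in the same number of steps. Thus ‖c‖ = ‖d‖.

Assume (6) for m. Consider a union caused by a pair (c′, d′) with views V, V′ and main letter a. For each enabled b, both (c′b, d′b) and (c′a, d′a) were queued. By Lemmas 2.8 and 3.4,
$$q(V,b)=[\![c'b]\!][\![c'a]\!]^{-1}\approx_m[\![d'b]\!][\![d'a]\!]^{-1}=q(V',b).\tag{7}$$
The two ends of (7) depend only on views. By transitivity, $q(V,b)\approx_m q(V',b)$ holds for *any* two views in the same class.

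We now prove (6) for m + 1 by an inner induction on h = ‖c‖ = ‖d‖. If h = 0, both states are final. Otherwise, let V, V′ be their views and a their main letter. We have
$$[\![c]\!]-[\![d]\!]=\sum_{b\text{ enabled}}b\,\big([\![cb]\!]-[\![db]\!]\big).$$
It suffices to show that each difference $[\![cb]\!]-[\![db]\!]$ has order at least h + m.

- If b is direct, then (cb, db) lies in $\mathcal D$ and has norm h − 1. The inner hypothesis gives order at least (h − 1) + (m + 1).
- If b is not direct, then ‖cb‖ ≥ h. Since $(ca,da)\in\mathcal D$, the outer hypothesis gives
$$[\![cb]\!]=q(V,b)[\![ca]\!]\approx_m q(V',b)[\![da]\!]=[\![db]\!].$$
So the order is again at least h + m.

This proves (6) for every m. Since $(\iota_1,\iota_2)\in\mathcal D$, Lemma 2.8 gives $\ell(\iota_1)=\ell(\iota_2)$. ∎

The division ring appears only in this proof. The algorithm never computes a ratio.

**Theorem 5.2.** Equivalence of LL(k) grammars of total size n, with nullable depth g after normalization, is decidable in deterministic time $n^{O(k(g+1))}$.

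*Proof.* Correctness is Theorem 5.1. For the running time, let $Q=M^{O(1)}$ bound the number of views. Views can be added to the forest when first met.

1. There are fewer than Q unions, so at most 1 + Q|Σ| pairs are queued.
2. Each conflict search causes a union, finishes a queued pair, or ends the run. So there are $M^{O(1)}$ searches.
3. A newly queued pair has stacks at most (2k + 1)n longer than the pair being processed. Each such extension requires a union, so all stacks have length $M^{O(1)}$.
4. A symbol has norm at most $2^n$, so all norms and positions have $M^{O(1)}$ bits.

By Lemma 3.2 and Proposition 4.6, the total time is $M^{O(1)}$. ∎

Lemma 2.5 now gives the bounds announced in the introduction.

**Corollary 5.3.** Equivalence of LL(k) grammars is decidable

1. in polynomial time, for every fixed k and fixed alphabet;
2. in time $n^{O(k)}$ over arbitrary alphabets, if there are no ε-productions; and
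3. in time $2^{O(kn\log n)}$ in general.

A standard reduction supplies the matching lower bound.

**Proposition 5.4.** For every fixed k ≥ 1 and fixed alphabet of at least two letters, LL(k) equivalence is P-complete.

*Proof.* We reduce from the monotone circuit value problem, using one nonterminal per gate. An or-gate gets A → aB | bC, an and-gate gets A → aBC, a true input gets A → a, and a false input gets A → aA. This grammar is LL(1). A gate is true exactly when its nonterminal generates a word. So the output is false exactly when the grammar is equivalent to S → aS. ∎

## 6 Related Work

Korenjak and Hopcroft [1966] proved equivalence decidable for simple grammars. The polynomial algorithm of Hirshfeld et al. [1996] was later accelerated by Lasota and Rytter [2006] and by Czerwiński and Lasota [2010]. Poças et al. [2026] study bisimilarity of simple grammars and survey the area. The polynomial algorithms for language equivalence exploit unique factorization into primes. This fails for the languages of LL(k) nonterminals, as $a^*(ba^*)^*=b^*(ab^*)^*$ illustrates. We call a simple-grammar algorithm only on annotated shortest words. The cancellation step in our proof of Lemma 4.5 is that of Korenjak and Hopcroft.

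The closest earlier results on LL(k) equivalence are those of Rosenkrantz and Stearns [1970] and Olshansky and Pnueli [1977]. The former also eliminate ε-productions at the cost of one more letter of lookahead, by packing runs of nullable nonterminals into single symbols. The same runs account for our parameter g. The general procedures for deterministic pushdown automata apply to LL(k) grammars, but their published bounds are non-elementary [Stirling 2002; Jančar 2014].

The plan of reading a deterministic automaton off guarded syntax, removing dead parts, and running Hopcroft–Karp comes from Smolka et al. [2020]. Their programs are finite-state, and their fixed set of tests corresponds to our fixed set of lookaheads. Theorem 5.1 can be read as the soundness of an up-to technique in the sense of Bonchi and Pous [2013].

Harju and Karhumäki [1991] used Malcev–Neumann series to decide equivalence of multitape automata, and we take the division ring from them. They use it for a dimension argument, whereas we use it to make the comparison of stack tops transitive. Passing from a monoid to a group, so that a few equations imply the rest, also underlies the test sets of Plandowski [1994].

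## 7 Conclusions and Future Directions

Over a fixed alphabet, equivalence is decidable in polynomial time at every level of the LL(k) hierarchy. The proof rests on two facts: ratios of successor languages depend only on views, and annotated shortest words form a simple language.

We have not obtained a polynomial bound when ε-productions are allowed and the alphabet is part of the input. There can then be exponentially many views, so long runs of nullable nonterminals would have to be compared piece by piece. We have also not optimized the exponent, nor shown that it must depend on k. Another direction is LL(k) grammars with output, where ratios would have to account for the delay between the two outputs.

## A Omitted Proofs

**Proof of Lemma 2.4.**

(1) Every symbol generates a word, so any prefix of a stack can be derived away. Replacing a leading A by α is a derivation step. A stack either ends with the whole block $\#^k$ or is a proper suffix of that block.

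(2) The part of the stack below A ends in $\#^k$. For words x without #, the k-prefix of $x\#^k$ determines the k-prefix of x. So the claim follows from Definition 2.1.

(3) Choose γ such that σγ is a stack, and choose v ∈ L(γ). Two derivations of w from σ extend to two derivations of wv from σγ. Their first difference contradicts (2).

(4) Suppose that $A\Rightarrow^+A\delta$. By normality, some Aγ is a stack, and so $A\delta^k\gamma$ is a stack. Choose u ∈ L(A), x ∈ L(δ) and v ∈ L(γ). The words $ux^{k+j}v$, for j ≥ 0, all have the same k-prefix. By (2), their derivations from $A\delta^k\gamma$ first reach a leading terminal after the same number of steps. But the j-th word has a derivation that begins with j rounds of $A\Rightarrow^+A\delta$, during which no terminal leads. This is impossible for large j. ∎

**Proof of Lemma 3.2.**

(1) Write zb = az′ and cb = (σ′, z′). We have σ ⇒\* aσ′, and every derivation of a word beginning with zb passes through aσ′. So zbw ∈ L(σ) if and only if z′w ∈ L(σ′).

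(2) Induct on |w|. For w = ε, we have p = ε and ρ = σ. Each further transition follows the derivation of x until the next terminal leads, and then removes that terminal.

(3) For any σ and y, the length of a shortest word of L(σ) beginning with y is computable in polynomial time. To compute it, intersect the grammar with an automaton for yΣ\* and apply the algorithm of Knuth [1977]. These queries give the enabled letters and all norms. They also decide whether y begins a word of Min(σ).

To compute cb, put y = zb and repeat the following while the stack has the form Aγ.

- If A is nullable and some word of L(γ) begins with y, pop A. One derivation with lookahead y erases A, so by determinacy all do.
- Otherwise, replace A by the unique body α such that some word of L(αγ) begins with y.

Then pop the leading terminal. An expanded nonterminal is not erased, so all later expansions take place within it. By Lemma 2.4(4), no nonterminal is expanded twice. This bounds both the time and the growth of the stack. ∎

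**Proof of Lemma 4.5.** Order the terminals. Keeping only the production with the least terminal for each nonterminal gives SLPs for the lexicographically least words of L(α) and L(β). At every position, a least word continues with the least possible letter. So if the two least words differ, their longest common prefix is a split point. Binary search with Theorem 4.4(2) finds it.

Otherwise, let x be the common least word. Let $\alpha_i,\beta_i$ be the sequences of nonterminals remaining after i letters of x. Each is computed by one descent through the SLP, and grows by at most the size of the grammar. The languages of $\alpha_i$ and $\beta_i$ differ for i = 0 and agree for i = |x|. Binary search with Theorem 4.4(1) finds i such that they differ at i and agree at i + 1. They then agree at all later positions.

Write $\alpha_i=A\alpha'$ and $\beta_i=B\beta'$, where by symmetry ‖A‖ ≥ ‖B‖. Let γ be the sequence remaining from A after the next ‖B‖ letters of x. Agreement at position i + ‖B‖ says that L(γα′) = L(β′). Hence
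$$L(\alpha_i)=L(A)\,L(\alpha'),\qquad L(\beta_i)=L(B\gamma)\,L(\alpha').$$
It follows that L(A) ≠ L(Bγ). All words of these two languages have length ‖A‖. Any split point of them is therefore shorter than ‖A‖, and is also a split point of $L(\alpha_i)$ and $L(\beta_i)$.

If A and B have different sets of first letters, return $x_1\cdots x_i$. Otherwise, use Theorem 4.4(1) to find productions A → bα″ and B → bβ″ with L(α″) ≠ L(β″γ). Return $x_1\cdots x_ib$ followed by a split point for α″ and β″γ, computed recursively.

The new sequences have length at most twice the size of the grammar, and all their nonterminals have norm below ‖A‖. So the norm of the selected nonterminal A strictly decreases from one round to the next. There are thus at most as many rounds as nonterminals, and each takes polynomial time. ∎
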